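\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Axion Bounds beyond the Critical Coupling of the Earth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laboratory searches for axion-like particle (ALP) dark matter measure the field at the surface of the earth, which the quadratic ALP-nucleon interaction turns into a potential well. The zero-velocity solution diverges at a critical coupling, and at finite velocity the field has been found to be suppressed away from resonances. We sum all resonances in the stationary state. For a body of any shape and density we bound the halo-averaged field independently of the size of the body. For a large body we show that the squared field at ground level, averaged over the direction of the dark matter wind, is multiplied by $2[(k^2+q^2)^{3/2}-k^3]/(3q^2k)\geq1$, where $k$ is the ALP momentum and $q^2$ the depth of the well. The derivation has a controlled error and allows for a rough surface and an arbitrary deep interior. At strong coupling it gives an enhancement by $2q/3k$ in place of the off-resonance suppression by $k^2/q^2$. Haloscope exclusions therefore remain valid in this regime. The enhancement is carried by modes trapped through total internal reflection. We estimate, but do not prove, that the real earth has had time to fill them.
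\end{abstract}

\section{Introduction}

Haloscopes and quantum sensors constrain the product of an ALP coupling and the local value of the dark matter field. Turning their measurements into bounds requires a prediction for this field in the laboratory. An ALP that couples to gluons also has a quadratic interaction with nucleons, which lowers its mass in matter. The goal of this paper is to calculate the field at the surface of the earth when this effect is not small.

Bauer, Chakraborti and Rostagni~\cite{BCR} derived the linear and quadratic ALP couplings from the UV theory and compared the resulting bounds across experiments. Using the zero-velocity solution of~\cite{Hees}, they found that the field diverges at $c_{GG}/f\sim10^{-15}\,\text{GeV}^{-1}$. They carried out their analysis in the small-coupling limit and noted that haloscope limits depend on this assumption.

Banerjee et al.~\cite{Banerjee} and Garcia del Castillo, Hammett and Jaeckel~\cite{GHJ} showed that the dark matter velocity removes the divergence. They solved the scattering problem for a uniform sphere and found that at strong coupling the field is suppressed away from resonances. Two questions were left open in~\cite{Banerjee}. If the de Broglie wavelength is shorter than the radius of the earth, some momenta in the halo are resonant for nearly every coupling, and these were not included in the estimate of the suppression. There is also a range of shallow potentials in which perturbation theory is not controlled, and where the effect was expected but not shown to be small. Related work concerns the approach to the stationary state~\cite{Burrage}, an experimental search at long wavelengths~\cite{Huang}, forces in the scattered field~\cite{Bouley,BP} and profiles near planets and stars~\cite{BDEG}.

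We answer both questions for the field averaged over the orientation of the halo, and bracket the field for a fixed orientation. Individual resonances are never computed. We express the halo average through the local density of states, determine this quantity in the rock and above the ground, and obtain the field at the surface from the pressure difference between the two.

The closest earlier calculation concerns relic neutrinos. In response to~\cite{AD}, Gruzinov and Mirbabayi~\cite{GM} used the heat kernel to show that the earth changes their density only at first order in a shallow potential. They identified the contribution of quasi-bound states, whose population by tunnelling and terrain was discussed by Kalia~\cite{Kalia}. We use both ideas. Their thermal method does not cover a well deeper than the kinetic energy, because it then gives exponentially large weight to bound states. This is the case that matters for ALPs, and it is the one we solve. The mechanism is the same as that of light trapping in a textured dielectric~\cite{Yab}.

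Section~\ref{sec:theory} sets up the field equation and the halo average. Section~\ref{sec:field} contains the results for the field and its gradient, and Section~\ref{sec:bounds} applies them to experiments. We summarise in Section~\ref{sec:summary} and conclude in Section~\ref{sec:concl}. The spectral estimates are proved in the appendices.

\section{The Low-energy ALP Field in Matter}\label{sec:theory}

\subsection{Quadratic ALP interactions}

We consider an ALP that couples only to gluons in the UV and write $1/f_a=2|c_{GG}|/f$. The ALP dependence of the nucleon mass leads to the linearised equation of motion~\cite{BCR,Banerjee}
\begin{align}\label{eq:eom}
\big(\partial_t^2+m_a^2+H\big)a=0\,,\qquad H=-\Delta-W(\bx)\,,\qquad
W=\frac{\sigma}{M_N}\frac{m_um_d}{(m_u+m_d)^2}\frac{\rho(\bx)}{f_a^2}\,,
\end{align}
where $\rho$ is the mass density. Unless stated otherwise we assume only that $W$ vanishes outside a bounded region and that
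\begin{align}\label{eq:W}
0\leq W(\bx)\leq Q^2\,.
\end{align}
The results therefore apply to any scalar with an attractive quadratic coupling. We denote the value of $W$ just below the ground by $q^2$. For $\sigma=50$ MeV, $m_u/m_d=0.48$, a crust density of $2.7\,\text{g/cm}^3$ and a central density of $13\,\text{g/cm}^3$,
\begin{align}
q=3.7\times10^{-10}\,\text{eV}\,\frac{10^9\,\text{GeV}}{f_a}\,,\qquad
Q=8.1\times10^{-10}\,\text{eV}\,\frac{10^9\,\text{GeV}}{f_a}\,.
\end{align}
Including nuclear binding energies as in~\cite{BCR} rescales $W$ and changes only these numbers.

For a uniform sphere of radius $R$, the solution used in~\cite{BCR} multiplies the surface amplitude by $\tan(qR)/(qR)$. The critical coupling corresponds to $qR=\pi/2$. We allow any value of $qR$, but require $m_a\geq Q$ in applications. Then $m_a^2+H\geq0$ and there is no tachyonic mode. The phase in which the earth sources a static field~\cite{HH} is not treated here.

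\subsection{ALP dark matter}

As in~\cite{Banerjee,GHJ}, the dark matter is an incoherent superposition of the stationary scattering solutions $H\psi_\bk=k^2\psi_\bk$ with incident wave $e^{i\bk\cdot\bx}$ and frequency $\sqrt{m_a^2+k^2}$. Bound states are empty, and any occupation of them would add to the field. For a normalised momentum distribution $F(\bk)$ we define
\begin{align}\label{eq:PM}
P(\bx)=\int d^3k\,F\,|\psi_\bk(\bx)|^2\,,\qquad
M_{ij}(\bx)=\int d^3k\,F\,\Re\,\partial_i\psi_\bk^*\,\partial_j\psi_\bk\,.
\end{align}
Then $\langle a^2\rangle=P\rho_\text{DM}/m_a^2$ and $\langle\partial_ia\,\partial_ja\rangle=M_{ij}\,\rho_\text{DM}/m_a^2$. Without the earth $P=1$.

We calculate these quantities for isotropic weights $F=g(k^2)$ and write $\langle X\rangle_g=\int d^3k\,g\,X$. An anisotropic halo is covered in two ways.
\begin{itemize}
\item If $g$ is the angular average of $F$, then $P[g]$ is the average of $P[F]$ over the orientation of the halo. For a spherical body this equals the surface average of $P[F]$ at any fixed orientation.
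\item If $g_-$ and $g_+$ are the minimum and maximum of $F$ over directions, then $P[g_-]\leq P[F]\leq P[g_+]$ at every point, for any body and any orientation.
\end{itemize}
We require that $g(E)$ vanishes at infinity and that
\begin{align}\label{eq:B}
B=k_0^3\Big[g(0)+\int_0^\infty(1+E/k_0^2)^{5/2}\,|dg(E)|\Big]
\end{align}
is finite, where $k_0=m_av_0$ is a typical momentum. Sharp cutoffs are allowed and $g$ need not be normalised. For numerical illustrations we use the standard halo $F=(\pi k_0^2)^{-3/2}e^{-|\bk+\bk_\oplus|^2/k_0^2}$, with $v_0=220$ km/s and $k_\oplus=k_0$.

\subsection{The local density of states}

Let $\nu_0(E)$ be the sum of $|\psi(\bx)|^2$ over all normalised bound and continuum states of $H$ with eigenvalue at most $E$. Let $\nu_1(E)$ be the same sum for $|\be\cdot\nabla\psi(\bx)|^2$, with $\be$ a unit vector. For a bounded potential of compact support, the $\psi_\bk$ are complete for $E>0$ with measure $d^3k/(2\pi)^3$~\cite{RS}. Hence
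\begin{align}\label{eq:ldos}
P=(2\pi)^3\int_{E>0}g\,d\nu_0\,,\qquad e_iM_{ij}e_j=(2\pi)^3\int_{E>0}g\,d\nu_1\,.
\end{align}
These integrals contain every resonance, however narrow.

If $W$ equals a constant $w$ in all of space, the two functions are
\begin{align}
\bar\nu_0=\frac{(E+w)^{3/2}}{6\pi^2}\,,\qquad\bar\nu_1=\frac{(E+w)^{5/2}}{30\pi^2}\,.
\end{align}
They remain accurate if $W$ is constant only near $\bx$. For $E\geq0$, $s=\sqrt{E+Q^2}$ and $j=0,1$, we prove in Appendix~\ref{app:weyl} that
\begin{align}
\nu_j(E)&\leq C\,s^{3+2j}&&\text{for every }W,\label{eq:rough}\\
|\nu_j(E)-\bar\nu_j(E)|&\leq C\,s^{3+2j}\min\Big(1,\frac1{sd}\Big)&&\text{if }W=w\text{ within a distance }d\text{ of }\bx.\label{eq:weyl}
\end{align}
The constant $C$ is a pure number, and its value may change from line to line.

To insert these estimates in \eqref{eq:ldos} we integrate by parts,
\begin{align}
\int_{E>0}g\,d(\nu_j-\bar\nu_j)=-g(0)\,(\nu_j-\bar\nu_j)(0)-\int_0^\infty(\nu_j-\bar\nu_j)\,dg\,.
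\end{align}
With $K^2=k_0^2+Q^2$ one has $s^2\leq K^2(1+E/k_0^2)$, and therefore
\begin{align}\label{eq:bulk}
P\leq CB\frac{K^3}{k_0^3}\,,\qquad
\bigg|M_{ij}-\frac{\delta_{ij}}3\Big\langle\frac{(k^2+w)^{3/2}}{k}\Big\rangle_g\bigg|\leq CB\frac{K^5}{k_0^3}\min\Big(1,\frac1{Kd}\Big)\,.
\end{align}
The off-diagonal elements are included because $\be$ is arbitrary.

\section{The ALP Background Field}\label{sec:field}

\subsection{Bodies of arbitrary shape}

\paragraph{Result 1.} For a Maxwellian $g=(\pi k_0^2)^{-3/2}e^{-E/k_0^2}$, any potential obeying \eqref{eq:W} and any point $\bx$,
\begin{align}\label{eq:R1}
1-\Big(\frac{2eu}{3}\Big)^{3/2}\leq P(\bx)\leq
\begin{cases}e^u\,,&u\leq3/2\,,\\[2pt](2eu/3)^{3/2}\,,&u\geq3/2\,,\end{cases}
\qquad u=\frac{Q^2}{k_0^2}\,.
\end{align}

To derive this, let $G_t(\bx,\by)$ be the kernel of $e^{-tH}$. The Feynman--Kac formula writes it as the free kernel times an average of $\exp\int W$ over Brownian paths, so that
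\begin{align}\label{eq:FK}
(4\pi t)^{-3/2}\leq G_t(\bx,\bx)=\int e^{-tE}d\nu_0\leq e^{tQ^2}(4\pi t)^{-3/2}\,.
\end{align}
With $\beta=1/k_0^2$, \eqref{eq:ldos} reads $P=(4\pi\beta)^{3/2}\int_{E>0}e^{-\beta E}d\nu_0$. For $t_1\leq\beta\leq t_2$ and all real $E$,
\begin{align}
e^{-\beta E}-e^{-t_2E}\leq e^{-\beta E}\,\Theta(E)\leq e^{-t_1E}\,,
\end{align}
where $\Theta$ is the step function with $\Theta(0)=0$. Integrating gives
\begin{align}
1-(\beta/t_2)^{3/2}e^{t_2Q^2}\leq P\leq(\beta/t_1)^{3/2}e^{t_1Q^2}\,.
\end{align}
For $u\leq3/2$ we choose $t_1=\beta$ and $t_2=3/(2Q^2)$. For $u\geq3/2$ we choose $t_1=3/(2Q^2)$, and the lower bound in \eqref{eq:R1} is negative and holds trivially.

The bound $e^u$ is the density theorem of~\cite{GM}, where bound states were also estimated to enter at order $u^{3/2}$. The second temperature makes this estimate an inequality and replaces the exponential by a power for deep wells. Appendix~\ref{app:halo} extends the weak-coupling statement to the angular average of the standard halo, for which $|P-1|\leq C_g\,u$ when $u\leq1$.

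None of these bounds involves the size of the body. In particular they hold for $Q^2R\gg k_0$, which is the region left open in~\cite{Banerjee}.

\subsection{The field at ground level}

For deep wells a lower bound needs information about the ground. We write $\bx=(\br,z)$, place the origin on the surface and assume that
\begin{align}\label{eq:ground}
W=q^2\,\Theta\big(h(\br)-z\big)\qquad\text{for }|\bx|<2L\,.
\end{align}
The terrain $h$, with $h(0)=0$, can be any Lipschitz function with slope at most $\lambda$. It may be rough on the scale of the wavelength. Outside this ball $W$ is arbitrary, subject to \eqref{eq:W}.

We fix a smooth function $0\leq\chi\leq1$ of $\bx/L$ that equals one for $|\bx|<L/2$ and vanishes for $|\bx|>L$. The average over this patch of ground is
\begin{align}
\bar P=\frac1N\int d^2r\,(\chi P)\big|_{z=h}\,,\qquad N=\int d^2r\,\chi\big|_{z=h}\geq\frac{\pi L^2}{4(1+\lambda^2)}\,.
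\end{align}

\paragraph{Result 2.} Let $\kappa=\sqrt{k^2+q^2}$ and
\begin{align}\label{eq:R}
\cR(k)=\frac23\,\frac{\kappa^3-k^3}{q^2\,k}\,.
\end{align}
For $KL\geq1$,
\begin{align}\label{eq:R2}
\big|\bar P-\langle\cR\rangle_g\big|\leq C_\lambda B\,\frac{K^4}{q^2k_0^3L}\,\ln(2+KL)\,,
\end{align}
where $C_\lambda$ depends only on $\lambda$ and on the shape of $\chi$.

\medskip
The derivation starts from momentum balance in the form of a Rellich identity~\cite{Rellich}. We multiply $(\Delta+k^2+W)\psi_\bk=0$ by $2\chi\,\partial_z\psi_\bk^*$, take the real part and integrate by parts. The jump of $W$ gives a surface term,
\begin{align}
q^2\!\int d^2r\,\chi|\psi_\bk|^2\big|_{z=h}=\int d^3x\,\Big[2\,\partial_j\chi\,\Re\,\partial_z\psi_\bk^*\,\partial_j\psi_\bk-\partial_z\chi\,\big(|\nabla\psi_\bk|^2-(k^2+W)|\psi_\bk|^2\big)\Big].
\end{align}
This step is allowed because $\psi_\bk$ is $C^1$ and has locally square-integrable second derivatives. By the wave equation the last bracket equals $\frac12\Delta|\psi_\bk|^2$. After two more integrations by parts and the halo average we have the exact relation
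\begin{align}\label{eq:rellich}
q^2N\bar P=\int d^3x\,\Big[2\,\partial_j\chi\,M_{zj}-\frac12P\,\Delta\partial_z\chi\Big]\,.
\end{align}

We now insert \eqref{eq:bulk}, with $w=q^2$ below the ground and $w=0$ above it. Integrating along vertical lines gives $\int_{z<h}\partial_z\chi=-\int_{z>h}\partial_z\chi=N$ for any terrain. The leading term of \eqref{eq:rellich} is therefore
\begin{align}
\frac23N\Big\langle\frac{\kappa^3}{k}-k^2\Big\rangle_g=q^2N\,\langle\cR\rangle_g\,.
\end{align}

It remains to bound the errors. At a point in the support of $\chi$, the potential is constant within the distance $d=\min\big(L,\,|z-h|/\sqrt{1+\lambda^2}\big)$. Integrating first over $z$,
\begin{align}
\int_{|\bx|<L}d^3x\,\min\Big(1,\frac1{Kd}\Big)\leq C_\lambda\frac{L^2}{K}\ln(2+KL)\,.
\end{align}
Since $|\nabla\chi|\leq C/L$, the error in the first term of \eqref{eq:rellich} is at most $C_\lambda BK^4L\ln(2+KL)/k_0^3$. Since $|\Delta\partial_z\chi|\leq C/L^3$, the whole second term is at most $CBK^3/k_0^3$, which obeys the same bound for $KL\geq1$. Dividing by $q^2N$ proves \eqref{eq:R2}.

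\medskip
The factor \eqref{eq:R} can be written as
\begin{align}
\cR(k)=\frac1{q^2}\int_0^{q^2}dw\,\sqrt{1+\frac{w}{k^2}}\ \geq\ \max\Big(1,\frac{2q}{3k}\Big)\,,
\end{align}
so it is never a suppression. For a Maxwellian and $q\ll k_0$ it gives $\langle\cR\rangle_g\simeq1+q^2/(2k_0^2)$, in agreement with~\cite{GM}. For $q\gg k$ it approaches $2q/3k$.

For $q\gtrsim k_0$ and fixed $Q/q$, the relative error in \eqref{eq:R2} is of order
\begin{align}\label{eq:delta}
\frac{q}{k_0^2L}\,\ln(2+qL)\,.
\end{align}
We have not evaluated the constant in front. The uniform sphere of~\cite{BCR,Banerjee,GHJ} satisfies \eqref{eq:ground} with $L=R/4$ and $\lambda=1$. In that case $P[g]$ is constant on the surface, and \eqref{eq:R2} holds at each point.

Since $g$ may be multiplied by a frequency window, Result~2 also determines the line shape. The vacuum spectrum is multiplied by $\cR(k)$, in bins that contain a fraction of the power larger than \eqref{eq:delta}.

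\subsection{Inhomogeneous ground and field gradients}

The assumption of a uniform crust and the patch average can both be dropped, at the price of losing the error estimate.

\paragraph{Result 3.} Fix the density profile and a point $\bx_0$ at which $\rho(\bx_0+\by/\Lambda)\to\rho_s\Theta(-y_z)$ for almost every $\by$ as $\Lambda\to\infty$. This holds wherever the surface has a tangent plane and the density has a limit from below. Let $m_a\to\infty$ at fixed $m_af_a$ and fixed velocity distribution. Then at $\bx_0$, with $M_{ij}$ measured in units of $k_0^2$,
\begin{align}
P&\to\langle\cR\rangle_g\,,\label{eq:R3}\\
M_{xx},\,M_{yy}&\to\Big\langle\frac{2(\kappa^5-k^5)}{15\,q^2k}\Big\rangle_g\,,\qquad
M_{zz}\to\Big\langle\frac{2(\kappa^3+k^3)}{3k}-\frac{2(\kappa^5-k^5)}{5\,q^2k}\Big\rangle_g\,.\label{eq:grad}
\end{align}

Appendix~\ref{app:limit} shows that $\nu_0$ and $\nu_1$ converge to their values for the planar step $W=q^2\Theta(-z)$. For this step and horizontal momentum $p$, the vertical wave numbers are $\kappa_+=\sqrt{k^2-p^2}$ above and $\kappa_-=\sqrt{\kappa^2-p^2}$ below the ground, with non-negative imaginary parts. The Green function at $z=0$ is $i/(\kappa_++\kappa_-)$. Its mixed vertical derivative is $i\kappa_+\kappa_-/(\kappa_++\kappa_-)$, up to a real contact term. The density of states is the imaginary part divided by $\pi$, so \eqref{eq:ldos} becomes
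\begin{align}\label{eq:planar}
\big(P,\;M_{xx},\;M_{zz}\big)=\bigg\langle\frac2k\int_0^\infty p\,dp\;\Re\,\frac{\big(1,\;p^2/2,\;\kappa_+\kappa_-\big)}{\kappa_++\kappa_-}\bigg\rangle_g\,.
\end{align}
With $1/(\kappa_++\kappa_-)=(\kappa_--\kappa_+)/q^2$ the integrals are elementary and give \eqref{eq:R3} and \eqref{eq:grad}. This is a second derivation of $\cR$ that does not use \eqref{eq:rellich}.

Both gradient terms reduce to $k^2/3$ as $q\to0$. For $q\gg k$ they exceed this value by factors $\frac25(q/k)^3$ horizontally and $\frac45(q/k)^3$ vertically. Off resonance the horizontal gradient is instead suppressed~\cite{Banerjee}.

The enhanced field is evanescent above the ground. The surface values apply at heights below $1/q\approx530\,\text{m}\times f_a/(10^9\,\text{GeV})$.

\subsection{Trapped modes}\label{sec:trapped}

The first integral in \eqref{eq:planar} separates into waves that propagate on both sides, $p<k$, and waves that are totally reflected from below, $k<p<\kappa$:
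\begin{align}\label{eq:split}
\cR=\cR_\text{open}+\cR_\text{trap}\,,\qquad
\cR_\text{open}=\frac23\,\frac{\kappa^3-q^3-k^3}{q^2k}\,,\qquad\cR_\text{trap}=\frac{2q}{3k}\,.
\end{align}
For $q\gg k$ one has $\cR_\text{open}\simeq k/q$. The rest of this subsection interprets \eqref{eq:split} in the WKB and ray approximations. It is not used in Results 1--3.

On a sphere, $p$ corresponds to $\ell/R$. For $\ell<kR$ we match standing waves at the surface and average over the interior phase $\vartheta$, following~\cite{GM}. Relative to its mean value in vacuum, the power in one partial wave is
\begin{align}
\frac{2\kappa_+^2\sin^2\vartheta}{\kappa_+^2\sin^2\vartheta+\kappa_-^2\cos^2\vartheta}\quad\longrightarrow\quad\frac{2\kappa_+}{\kappa_++\kappa_-}\,.
\end{align}
At a generic phase the left side is of order $k^2/q^2$, which is the suppression of~\cite{Banerjee}. Across the halo line $\vartheta$ changes by about $k_0^2R/2q$. The average is therefore appropriate when the parameter in \eqref{eq:delta} is small, and it is dominated by the resonances at $\cos\vartheta=0$. Summing over $\ell$ with the weight $d\kappa_+/k$ reproduces $\cR_\text{open}$.

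The term $\cR_\text{trap}$ comes from whispering-gallery resonances with $kR<\ell<\kappa R$. They have positive energy and belong to the stationary solution. They are exponentially narrow, so they are absent from a sum that stops near $\ell=kR$ and are easily missed on a grid of momenta.

A perfect sphere would not fill most of these modes within the age of the earth. For this reason it is important that Results 2 and 3 do not rely on spherical symmetry. In a rough body the trapped modes are fed by scattering~\cite{Kalia,Yab}, and we can estimate the time this takes.

Suppose that a fraction $\eta$ of the internal reflections randomises the direction of a ray. The escape cone contains a fraction $k^2/q^2$ of the flux, and its mean transmission is $8k/3q$. Rays travel a mean chord $4R/3$ at speed $q/m_a$. The escape time, which by reciprocity is also the filling time, is then
\begin{align}\label{eq:fill}
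t_\text{fill}\sim\frac{R}{2v_0\,\eta}\,\frac{q^2}{k_0^2}\approx\frac{15\,\text{s}}{\eta}\,\frac{q^2}{k_0^2}\,.
\end{align}
For $q/k_0\leq100$ this is shorter than the age of the earth if $\eta\gtrsim10^{-12}$. We expect topography and the structure of the crust to exceed this value by many orders of magnitude, but \eqref{eq:fill} is an estimate and not a bound.

We also neglect absorption and the rotation of the earth. Rotation at angular velocity $\Omega$ shifts frequencies by up to $\Omega qR$. This is a fraction $4\times10^{-3}\,q/k_0$ of the line width, so the static treatment requires $q/k_0\lesssim100$.

\section{Bounds on ALP Dark Matter}\label{sec:bounds}

\subsection{Shallow potentials}

It is convenient to write $m_a^2f_a^2=\epsilon\,(75.5\,\text{MeV})^4$, so that $\epsilon=1$ for the QCD axion. Then $u=3.7\times10^{-8}/\epsilon$, and for a Maxwellian Result~1 gives
\begin{align}
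0.98\leq P\leq1.04\quad(\epsilon\geq10^{-6})\,,\qquad0.44\leq P\leq1.46\quad(\epsilon\geq10^{-7})\,.
\end{align}
These ranges hold for every ALP mass, at every location and for every density model with $\rho\leq13\,\text{g/cm}^3$. They hold arbitrarily far above the critical coupling.

White dwarfs constrain $\epsilon\lesssim10^{-7}$~\cite{WD1,WD2}. For the gluon-coupled ALP, the laboratory bounds discussed next thus provide an independent exclusion of a region already disfavoured by stellar structure.

\subsection{Haloscopes}

The signal power of a haloscope is proportional to $P/f_a^2$, and hence to $q^2P$. Let $q_0$ be the value of $q$ at the limit that an experiment obtains with the vacuum amplitude. At equal detection efficiency, and up to the error in \eqref{eq:R2}, the excluded couplings are those with
\begin{align}\label{eq:excl}
q^2\langle\cR\rangle_g=\frac23\Big\langle\frac{(k^2+q^2)^{3/2}-k^3}{k}\Big\rangle_g>q_0^2\,.
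\end{align}
The left side increases with $q$ and is at least $q^2$. Within the range of validity of Section~\ref{sec:field}, every coupling excluded with the vacuum amplitude therefore remains excluded. The off-resonance field would instead give a signal that saturates at $q^2P\sim k_0^2$, and an experiment with $q_0\gg k_0$ would lose its exclusion altogether.

For the standard halo $\langle1/k\rangle_g=\operatorname{erf}(1)/k_0$, and at strong coupling
\begin{align}
\bar P\simeq0.56\,\frac q{k_0}\approx28\,\frac{\mu\text{eV}}{m_a}\,\frac{10^7\,\text{GeV}}{f_a}\,,\qquad
\frac{q}{k_0^2R}\approx2\times10^{-3}\Big(\frac{\mu\text{eV}}{m_a}\Big)^2\frac{10^7\,\text{GeV}}{f_a}\,.
\end{align}
At this reference point the off-resonance estimate is $k_0^2/q^2\approx4\times10^{-4}$. If the limit itself lies at strong coupling, \eqref{eq:excl} improves the bound on $c_{GG}/f$ by the factor $(0.56\,q_0/k_0)^{1/3}$.

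Two weaker statements apply under weaker assumptions. For a fixed wind direction we use $g_-=(\pi k_0^2)^{-3/2}e^{-(k+k_0)^2/k_0^2}$ in Result~2 and find
\begin{align}
\bar P\geq\max\big(0.056,\;0.067\,q/k_0\big)\,,
\end{align}
up to the same error. If the trapped modes were entirely empty, the WKB result $\cR_\text{open}$ would give $q^2P\simeq q\langle k\rangle_g$. The limit would then weaken to $q>q_0^2/\langle k\rangle_g$, but the signal would still grow with the coupling.

\subsection{Quantum sensors and nonlinear effects}

Oscillations of fundamental constants have an amplitude proportional to $a^2/f_a^2$. Spectroscopy, cavities and mechanical resonators thus depend on the same combination $q^2P$, and \eqref{eq:excl} applies to them when \eqref{eq:delta} is small. Spin precession experiments depend on \eqref{eq:grad}. For $m_a\lesssim4\times10^{-11}$ eV one has $k_0R\lesssim1$, and only Result~1 is informative. There we have nothing to add to the strong-coupling solutions of~\cite{Banerjee,GHJ}.

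The upper bound in Result~1 also shows that the linearisation is self-consistent. The standard halo obeys $F\leq e\,(\pi k_0^2)^{-3/2}e^{-k^2/2k_0^2}$, so that $P\leq e\,(2eu/3)^{3/2}$ for $u\geq3$ and $P<35$ otherwise. The resulting bound on $\langle a^2\rangle/f_a^2$ is largest at $m_a=Q$. With $\rho_\text{DM}=0.4\,\text{GeV/cm}^3$ we find
\begin{align}
\frac{\langle a^2\rangle}{f_a^2}<10^{-13}\qquad\text{for all }m_a\geq Q\,,
\end{align}
at every point and for every wind direction, including all resonances. The higher terms of the periodic potential then shift $k^2$ by less than about $10^{-6}k_0^2$.

\section{Summary}\label{sec:summary}

Table~\ref{tab} compares the stationary field with earlier results. All entries of this work refer to the average over the orientation of the halo.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Regime & Earlier work & This work\\
\midrule
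Any coupling & finite for a sphere~\cite{Banerjee,GHJ} & $P\leq CBK^3/k_0^3$ for any body\\
$Q\ll k_0\lesssim Q^2R$ & small effect expected~\cite{Banerjee}; see also~\cite{GM} & $|P-1|\leq C_gQ^2/k_0^2$ for any body\\
$k_0\ll q\ll k_0^2L$, field & $P\sim k_0^2/q^2$ off resonance~\cite{Banerjee} & $\bar P\simeq\frac23\,q\,\langle1/k\rangle_g$\\
Horizontal gradient & suppressed off resonance~\cite{Banerjee} & $M_{xx}\simeq\frac2{15}\,q^3\langle1/k\rangle_g$\\
\bottomrule
\end{tabular}
\caption{The ALP field near the earth. The third row requires \eqref{eq:delta} to be small. The fourth row holds in the limit of Result~3 with $q\gg k_0$.}\label{tab}
\end{table}

Results 1--3 are proved for the linear equation \eqref{eq:eom}, in the stationary state that is also assumed in~\cite{Banerjee,GHJ}. At strong coupling, their application to the real earth relies in addition on the filling estimate \eqref{eq:fill}. The error bound \eqref{eq:R2} assumes a locally uniform crust, while for an inhomogeneous crust we have established the limit but not its rate.

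\section{Conclusions}\label{sec:concl}

We have calculated the ALP dark matter field at the surface of the earth with all scattering resonances included. In the absence of a tachyonic instability, the critical coupling found in~\cite{BCR} does not limit the validity of laboratory bounds at short wavelengths. For shallow potentials the averaged field is close to its vacuum value for any body. For deep potentials it is fixed by the pressure difference across the ground, and it exceeds the vacuum value. The resonances that were left out of earlier estimates dominate the field and turn the suppression into an enhancement.

Several questions remain. A transport calculation with measured topography would replace the estimate of the filling time and determine the daily modulation at a given site. The case $k_0R\lesssim1\ll qR$ for a non-spherical earth is not covered by our lower bounds. Finally, the sourced phase requires the full periodic potential and remains open.

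\appendix

\section{Estimates for the local density of states}\label{app:weyl}

\paragraph{Proof of \eqref{eq:rough}.} From \eqref{eq:FK} we have $\nu_0(E)\leq e^{tE}G_t(\bx,\bx)\leq e^{ts^2}(4\pi t)^{-3/2}$, and we choose $t=1/s^2$. For the gradient we use Duhamel's formula with the free kernel $G^0_t$,
\begin{align}\label{eq:duh}
\be\cdot\nabla G_t(\bx,\cdot)=\be\cdot\nabla G_t^0(\bx,\cdot)+\int_0^tdt'\!\int d^3y\;\be\cdot\nabla G^0_{t'}(\bx,\by)\,W(\by)\,G_{t-t'}(\by,\cdot)\,.
\end{align}
The norms that appear are
\begin{align}\label{eq:norms}
\|\be\cdot\nabla G_t^0\|_2=Ct^{-5/4}\,,\quad\|\be\cdot\nabla G^0_t\|_1=(\pi t)^{-1/2}\,,\quad\|G_t(\by,\cdot)\|_2\leq e^{tQ^2}(8\pi t)^{-3/4}\,,
\end{align}
where the last follows from $\|G_t(\by,\cdot)\|_2^2=G_{2t}(\by,\by)$. Hence
\begin{align}
\int e^{-2tE}d\nu_1=\|\be\cdot\nabla G_t(\bx,\cdot)\|_2^2\leq Ct^{-5/2}\big(1+tQ^2e^{tQ^2}\big)^2\,.
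\end{align}
For $E\geq0$ the choice $t=1/s^2$ satisfies $tQ^2\leq1$ and gives $\nu_1(E)\leq Cs^5$.

\paragraph{Proof of \eqref{eq:weyl}.} We use the standard wave equation method for the local Weyl law~\cite{Hor,Saf}, and give the details to show that the constant does not depend on $W$. For $sd\leq1$ the claim follows from \eqref{eq:rough}, so let $sd>1$.

Let $A=(H+Q^2)^{1/2}$, and let $\mu$ be the even positive measure with $\mu([-s,s])=\nu_j(s^2-Q^2)$. Define $\bar\mu$ in the same way for the constant potential $w$. Since $w\leq Q^2$, the density of $\bar\mu$ is at most $C|s|^{2+2j}$.

The Fourier transform of $\mu$ is the distribution $\langle\delta,\cos(tA)\,\delta\rangle$, where $\delta$ is the delta function at $\bx$ for $j=0$ and its derivative along $\be$ for $j=1$. One can first smear $\delta$ and then remove the smearing, because \eqref{eq:duh} is continuous in $\bx$ in the $L^2$ norm. The function $U=\cos(tA)\delta$ solves $\partial_t^2U=\Delta U+(W-Q^2)U$ and propagates at unit speed. For $|t|<d$ it stays in the region where $W=w$. The Fourier transforms of $\mu$ and $\bar\mu$ therefore agree for $|t|<d$.

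Fix an even Schwartz function $\varphi\geq0$ of unit integral that is positive on $[-1,1]$ and has Fourier transform supported in $(-1,1)$. With $\varphi_d(s)=d\,\varphi(sd)$ we have $\mu*\varphi_d=\bar\mu*\varphi_d$. Positivity of $\mu$ then gives, for all real $s'$,
\begin{align}\label{eq:window}
\mu\big([s'-1/d,\,s'+1/d]\big)\leq\frac Cd\,(\bar\mu*\varphi_d)(s')\leq\frac Cd\,\big(|s'|+1/d\big)^{2+2j}\,.
\end{align}
The indicator function of $[-s,s]$ differs from its convolution with $\varphi_d$ by at most $C\big(1+d\,||s'|-s|\big)^{-6}$. Summing \eqref{eq:window} over intervals of length $1/d$ yields
\begin{align}
\Big|\mu([-s,s])-\int_{-s}^s\mu*\varphi_d\Big|\leq\frac Cd\sum_{n\geq1}n^{-6}\Big(s+\frac nd\Big)^{2+2j}\leq\frac Cd\,s^{2+2j}\,.
\end{align}
The same estimate holds for $\bar\mu$. The two smoothed integrals are equal, and \eqref{eq:weyl} follows.

\section{Smooth halos and shallow potentials}\label{app:halo}

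Let $g$ be normalised, and suppose that it has an extension to the real line for which $e^{\beta E}g(E)$ is a Schwartz function, with $\beta=1/(2k_0^2)$. The angular average of the standard halo has this property, since it is entire in $E$ and can be cut off smoothly at negative $E$. Then $g(E)=\int d\tau\,\hat g(\tau)\,e^{-\zeta E}$, with $\zeta=\beta+i\tau$ and rapidly decreasing $\hat g$.

Duhamel's formula, the Cauchy--Schwarz inequality and \eqref{eq:norms} give
\begin{align}
\big|G_\zeta(\bx,\bx)-G^0_\zeta(\bx,\bx)\big|\leq|\zeta|\,Q^2\,\frac{e^{\beta Q^2}}{(8\pi\beta)^{3/2}}\int_0^1\frac{d\xi}{[\xi(1-\xi)]^{3/4}}\,.
\end{align}
Here we used that the imaginary part of $\zeta$ generates a unitary evolution and does not change the $L^2$ norms. Integrating over $\tau$ shows that $(2\pi)^3\int g\,d\nu_0$, taken over the whole spectrum, differs from one by at most $C_gQ^2/k_0^2$ for $Q\leq k_0$.

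The states with $E\leq0$ contribute at most $(2\pi)^3\sup|g|\,\nu_0(0)\leq C_gQ^3/k_0^3$, by \eqref{eq:rough}. Subtracting them gives $|P-1|\leq C_gQ^2/k_0^2$, where $C_g$ depends only on the velocity distribution.

\section{The planar limit}\label{app:limit}

We measure lengths from $\bx_0$ in units of $1/k_0$. In the limit of Result~3, the quantities $q$, $Q$ and $g$ are then fixed, and $W$ converges almost everywhere to $W_\infty=q^2\Theta(-z)$. Let $G^\infty_t$ be the heat kernel for this step. For each $\by$, Duhamel's formula gives
\begin{align}
\big\|G_t(\by,\cdot)-G^\infty_t(\by,\cdot)\big\|_2\leq e^{tQ^2}\int_0^tdt'\,\big\|(W-W_\infty)\,G^\infty_{t'}(\by,\cdot)\big\|_2\,.
\end{align}
The integrand tends to zero and is bounded by a multiple of $t'^{-3/4}$, so the left side tends to zero. Dominated convergence in \eqref{eq:duh} gives the same conclusion for $\be\cdot\nabla G_t(\bx_0,\cdot)$.

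The squared norms of these two functions are the Laplace transforms $\int e^{-2tE}d\nu_j$, which therefore converge for every $t>0$. The planar $\nu_j$ are continuous in $E$, so the continuity theorem for Laplace transforms gives convergence of $\nu_j(E)$ at every $E$. We finally integrate \eqref{eq:ldos} by parts. The bounds \eqref{eq:rough} and \eqref{eq:B} allow the limit to be taken under the integral, which proves that $P$ and $M_{ij}$ converge to \eqref{eq:planar}.

\begin{thebibliography}{99}\small
\bibitem{BCR} M.~Bauer, S.~Chakraborti and G.~Rostagni, \emph{Axion Bounds from Quantum Technology}, arXiv:2408.06412.
\bibitem{Hees} A.~Hees, O.~Minazzoli, E.~Savalle, Y.~V.~Stadnik and P.~Wolf, \emph{Violation of the equivalence principle from light scalar dark matter}, Phys. Rev. D 98 (2018) 064051.
\bibitem{Banerjee} A.~Banerjee, I.~M.~Bloch, Q.~Bonnefoy, S.~A.~R.~Ellis, G.~Perez, I.~Savoray, K.~Springmann and Y.~V.~Stadnik, \emph{Momentum and Matter Matter for Axion Dark Matter Matters on Earth}, arXiv:2502.04455.
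\bibitem{GHJ} Y.~Garcia del Castillo, B.~Hammett and J.~Jaeckel, \emph{Enhanced Axion-wind near Earth's Surface}, arXiv:2502.04456.
\bibitem{Burrage} C.~Burrage, B.~Elder, Y.~Garcia del Castillo and J.~Jaeckel, \emph{On the time-dependent density of quadratically coupled dark matter around ordinary matter objects}, arXiv:2410.23350.
\bibitem{Huang} X.~Huang, X.~Ma, Z.~Xu, I.~M.~Bloch and K.~Wei, \emph{Earth Matter Enhanced Axion Dark Matter Search}, arXiv:2602.20260.
\bibitem{Bouley} T.~Bouley, X.~Gan, H.~Xu and T.-T.~Yu, \emph{Background-Induced Forces from Quadratically Coupled Ultralight Dark Matter}, arXiv:2606.28481.
\bibitem{BP} D.~Brzeminski and A.~Pierce, \emph{A directional force template for quadratically coupled ultralight dark matter}, arXiv:2606.28491.
\bibitem{BDEG} M.~Bauer, E.~Demiray, A.~Eberhart and H.~Graham, \emph{Ultralight Dark Matter Profiles near Planets and Stars}, arXiv:2611.35096.
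\bibitem{AD} A.~Arvanitaki and S.~Dimopoulos, \emph{The Cosmic Neutrino Background on the Surface of the Earth}, Phys. Rev. D 108 (2023) 043517.
\bibitem{GM} A.~Gruzinov and M.~Mirbabayi, \emph{The Density of Relic Neutrinos Near the Surface of Earth}, arXiv:2403.03152.
\bibitem{Kalia} S.~Kalia, \emph{Tunneling away the relic neutrino asymmetry}, arXiv:2404.11664.
\bibitem{Yab} E.~Yablonovitch, \emph{Statistical ray optics}, J. Opt. Soc. Am. 72 (1982) 899.
\bibitem{HH} A.~Hook and J.~Huang, \emph{Probing axions with neutron star inspirals and other stellar processes}, JHEP 06 (2018) 036.
\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press (1979), Section XI.6.
\bibitem{Rellich} F.~Rellich, \emph{Darstellung der Eigenwerte von $\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. 46 (1940) 635.
\bibitem{WD1} R.~Balkin, J.~Serra, K.~Springmann, S.~Stelzl and A.~Weiler, \emph{White dwarfs as a probe of exceptionally light QCD axions}, arXiv:2211.02661.
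\bibitem{WD2} K.~Bartnick, K.~Springmann, S.~Stelzl and A.~Weiler, \emph{$\phi$-Dwarfs: White Dwarfs probe Quadratically Coupled Scalars}, arXiv:2509.25305.
\bibitem{Hor} L.~H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968) 193.
\bibitem{Saf} Yu.~Safarov, \emph{Fourier Tauberian theorems and applications}, J. Funct. Anal. 185 (2001) 111.
\end{thebibliography}

\end{document}
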